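\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uc}{\underline{c}}
\newcommand{\uI}{\underline{I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qv}[1]{\langle #1\rangle}

\title{A variational representation for $G$-capacities\\ and the Gaussian isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the identity
\[
\sup_h\, c\Big(B+\int_0^\cdot d\qv{B}_t\,h_t\in A\Big)=\Phi\big(\Phi^{-1}(c(A))+r\big)
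\]
for every Borel set $A$ of paths. Here $B$ is a possibly degenerate $G$-Brownian motion, $c$ is its capacity, $\Phi$ is the normal distribution function, and $h$ ranges over the predictable drifts with $\int_0^1h_t\cdot(d\qv{B}_t\,h_t)\le r^2$ quasi-surely. It follows that Borell's isoperimetric inequality holds for the upper and lower capacities of every $G$-Brownian motion, with the classical profile, and that it is sharp. We also prove the Ehrhard--Borell inequality for the lower capacity, and determine exactly when this capacity satisfies Schilder's theorem.
\end{abstract}

\noindent\textbf{Keywords}: $G$-Brownian motion, Variational representation, Gaussian isoperimetric inequality, Ehrhard's inequality, Large deviations

\section{Introduction}

Peng's $G$-Brownian motion \cite{Peng} models a Brownian motion whose covariance is only known to stay in a given set. By the work of Denis, Hu and Peng \cite{DHP}, its sublinear expectation $\E$ is a supremum over a family $\cP$ of martingale laws, called priors. Events are measured by the upper and lower capacities $c=\sup_{P\in\cP}P$ and $\uc=\inf_{P\in\cP}P$. Gao and Jiang \cite{GJ} proved large deviation principles under the upper capacity. Osuka \cite{Osuka} and Gao \cite{Gao} extended the Bou\'e--Dupuis formula \cite{BD} to this setting,
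\begin{equation}\label{eq:osuka}
\log\E\big[e^{g(B)}\big]=\sup_h\E\Big[g\Big(B+\int_0^\cdot d\qv{B}_t\,h_t\Big)-\frac12\int_0^1h_t\cdot(d\qv{B}_t\,h_t)\Big],
\end{equation}
and derived large deviations from it.

For Wiener measure, large deviations are an asymptotic consequence of two exact statements: the isoperimetric inequality of Borell \cite{Bor75} and Sudakov--Tsirelson \cite{ST}, and the Brunn--Minkowski inequality of Ehrhard \cite{Ehr} and Borell \cite{Bor03,Bor07}. Exponential bounds \cite{Zhang} and Harnack inequalities \cite{Yang} are available under $G$-expectation, but we know of no counterpart of either statement. There is an evident obstacle. The priors are in general neither Gaussian nor dominated, and a single prior need not satisfy any isoperimetric inequality (Remark~\ref{rem:single}).

Our main result is an exact formula for the capacity of an arbitrary event. For every Borel set $A$ and every $r\ge0$,
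\begin{equation}\label{eq:intro}
\sup_h\, c\Big(B+\int_0^\cdot d\qv{B}_t\,h_t\in A\Big)=\Phi\big(\Phi^{-1}(c(A))+r\big),
\end{equation}
where the supremum is over the predictable drifts with $\int_0^1h_t\cdot(d\qv{B}_t\,h_t)\le r^2$ quasi-surely. Thus, when only adapted shifts are allowed, every set behaves exactly like a Gaussian half-space. No regularity of $A$ and no ellipticity are needed. We have not found \eqref{eq:intro} in the literature even for classical Brownian motion.

The first consequence is the isoperimetric inequality
\begin{equation}\label{eq:introiso}
c(A+rK)\ge\Phi\big(\Phi^{-1}(c(A))+r\big),\qquad
\uc(A+rK)\ge\Phi\big(\Phi^{-1}(\uc(A))+r\big),
\end{equation}
where $K$ is the unit ball of the large deviation rate function. Both bounds are attained, for every uncertainty set. They give Bobkov's inequality and a non-asymptotic form of the Gao--Jiang theorem. At the end of \cite[Section~4]{Osuka}, Osuka suggests that large deviations should also hold under the lower capacity. We show that Schilder's theorem holds there if and only if $p\mapsto\min_a p\cdot ap$ is convex, the minimum being over the admissible covariances. Finally, the Ehrhard--Borell inequality holds for $\uc$, with a closure on the Minkowski sum for the boundary values of the coefficients. For $c$ it fails unless $G$ is linear.

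The proof of \eqref{eq:intro} has two parts. The upper bound is a Neyman--Pearson argument. For deterministic shifts it is the inequality of Kuelbs and Li \cite{KL}, and an adaptive version in discrete time is known in differential privacy \cite{KTH,SmT}. The lower bound comes from a formula of Clark--Ocone type (Lemma~\ref{lem:co}). It places any event inside an \emph{adapted half-space} $\{\int_0^1u_t\cdot dB_t\ge-s\}$ of the same capacity, with one normal $u$ for all priors. The main outside input is Nutz's nondominated optional decomposition \cite{Nutz}.

Several ideas come from the classical theory. Martingale proofs of Gaussian isoperimetry are due to Capitaine--Hsu--Ledoux \cite{CHL} and Barthe--Maurey \cite{BM}. The transform $\Phi^{-1}$ of a conditional probability is central in Borell \cite{Bor03} and Eldan \cite{Eldan}. The closest earlier formula is van Handel's \cite{vH}, which represents $\Phi^{-1}(E[\Phi(f(W_1))])$ as the value of a two-player game; the discount factor in Lemma~\ref{lem:co} appears there. For terminal half-spaces of linear Gaussian systems, an identity like \eqref{eq:intro} is in \cite{Andric}. Online concentration bounds for product measures were obtained in \cite{EMM}.

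Section~\ref{s:pre} fixes the setting. The representation is stated and proved in Section~\ref{s:main}. Sections~\ref{s:iso} and \ref{s:ld} contain the applications to isoperimetry and to large deviations, and Section~\ref{s:ehr} treats the Ehrhard--Borell inequality.

We write $E_P$ for expectation under $P$, $\varphi=\Phi'$, $\Phi(-\infty)=0$ and $\Phi(\infty)=1$. We use the convention
\begin{equation}\label{eq:conv}
x/0=+\infty\quad(x\ge0),\qquad x/0=-\infty\quad(x<0).
\end{equation}

\section{$G$-capacities and related stochastic analysis}\label{s:pre}

\subsection{The priors and the capacities}

Let $\Omega$ be the space of continuous paths $\omega:[0,1]\to\R^d$ with $\omega_0=0$, with the supremum norm $|\cdot|_\infty$. Let $B$ be the canonical process and $(\mathcal F_t)$ its raw filtration. Fix a non-empty compact set $\Theta\subset\R^{d\times d}$ with $\Theta\ne\{0\}$, and put
\[
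\Sigma=\operatorname{conv}\{\gamma\gamma^*:\gamma\in\Theta\},\qquad
G(A)=\frac12\max_{a\in\Sigma}\operatorname{tr}[Aa],\qquad
\sigma_1^2=\max_{a\in\Sigma,\,|p|=1}p\cdot ap .
\]
Let $\cP$ be the set of laws under which $B$ is a martingale and $\qv B$ is absolutely continuous, with density in $\Sigma$. Define
\[
\E[X]=\sup_{P\in\cP}E_P[X],\qquad \cE[X]=\inf_{P\in\cP}E_P[X],\qquad
c(A)=\E[\one_A],\qquad \uc(A)=\cE[\one_A].
\]
On $\mathcal L^1_G(\Omega)$, the functional $\E$ is Peng's $G$-expectation; see \cite{DHP} and \cite[Section~3]{NvH}. A statement holds quasi-surely (q.s.) if it holds $P$-a.s.\ for every $P\in\cP$. Stochastic integrals are computed under the prior being considered. A Minkowski sum of Borel sets is analytic, so its capacities are defined.

We need a pathwise version of $d\qv B_t/dt$. Put $\Delta^n_j\omega=\omega_{j2^{-n}}-\omega_{(j-1)2^{-n}}$ and, entry by entry,
\[
q_t=\limsup_{n\to\infty}\sum_{1\le j<2^nt}\Delta^n_jB\,(\Delta^n_jB)^*,\qquad
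a_t=\limsup_{n\to\infty}n\,(q_t-q_{(t-1/n)^+}).
\]
Where the last expression is undefined or outside $\Sigma$, replace it by a fixed element of $\Sigma$. Then $a$ is predictable and $\Sigma$-valued on all of $\Omega$. Under every prior, the dyadic sums have mean square error $O(2^{-n})$ and so converge almost surely. Hence $d\qv B_t=a_t\,dt$ q.s. Adding a continuous path of finite variation changes these sums by $o(1)$, so
\begin{equation}\label{eq:inv}
a(\omega+k)=a(\omega)\qquad\text{for all $\omega\in\Omega$ and all absolutely continuous $k\in\Omega$.}
\end{equation}

\subsection{Drifts and the optional decomposition}

Let $\mathcal G_t$ be the intersection over $P\in\cP$ of the usual $P$-augmentations of $\mathcal F_t$. A \emph{drift} is an $\R^d$-valued $(\mathcal G_t)$-predictable process $h$. We set
\[
\|h\|^2=\int_0^1h_t\cdot a_th_t\,dt,\qquad
T^h(B)=B+\int_0^\cdot a_th_t\,dt,
\]
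\[
D^{(h)}=\exp\Big(\int_0^1h_t\cdot dB_t-\frac12\|h\|^2\Big).
\]
The random variable $\|h\|^2$ is the \emph{energy} of $h$, and $\cH_r$ is the set of drifts with $\|h\|\le r$ q.s. The classical Girsanov theorem gives the following fact.

\begin{lem}\label{lem:gir}
Let $P\in\cP$, and let $\|h\|$ be bounded $P$-a.s. Then $D^{(h)}P$ is a probability measure. Under it, $T^{-h}(B)$ is a martingale whose law belongs to $\cP$.
\end{lem}

\begin{prop}[\cite{Nutz,NvH}]\label{prop:nutz}
Let $\xi$ be a Borel function on $\Omega$ with values in a compact interval. There are a c\`adl\`ag $(\mathcal G_t)$-adapted process $Y$ with values in that interval, and a drift $H$, such that for every $P\in\cP$ the process $Y$ is a $P$-supermartingale and, $P$-a.s.,
\[
Y_0\le\E[\xi],\quad Y_1=\xi,\quad \|H\|<\infty,\quad
Y-\int_0^\cdot H_t\cdot dB_t\ \text{ is nonincreasing}.
\]
\end{prop}

Here $Y$ is the right-continuous regularization of the conditional $G$-expectation of \cite[Theorem~2.3]{NvH}. It is constructed, with these properties, in the proof of \cite[Theorem~3.2]{Nutz}, and $H$ is given by \cite[Theorem~2.4]{Nutz}. The hypotheses hold by \cite[Proposition~4.3]{Nutz}, applied to the triplets $(0,a,0)$, $a\in\Sigma$. The matrices $a$ may be singular.

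\section{The variational representation for $G$-capacities}\label{s:main}

We prove a functional form of \eqref{eq:intro}.

\begin{thm}\label{thm:main}
Let $f:\Omega\to[-\infty,\infty]$ be Borel, and let $s=\Phi^{-1}(\E[\Phi(f)])$.
\begin{enumerate}[\normalfont(i)]
\item For every $r\ge0$,
\begin{equation}\label{eq:main}
\sup_{h\in\cH_r}\E\Big[\Phi\Big(f\big(T^h(B)\big)+\sqrt{r^2-\|h\|^2}\Big)\Big]=\Phi(s+r).
\end{equation}
\item There is $u\in\cH_1$ such that, for all $t\in\R$,
\begin{equation}\label{eq:weak}
\E\Big[D^{(tu)}\,\Phi\Big(f(B)+t\sqrt{1-\|u\|^2}\Big)\Big]=\Phi(s+t).
\end{equation}
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:sets}
Let $A$ be a Borel set, $s=\Phi^{-1}(c(A))$ and $r\ge0$. Then \eqref{eq:intro} holds, and
\begin{equation}\label{eq:maxmin}
\max_{h\in\cH_r}\E[D^{(h)}\one_A]=\Phi(s+r),\qquad
\min_{h\in\cH_r}\E[D^{(h)}\one_A]=\Phi(s-r).
\end{equation}
The identities \eqref{eq:maxmin} remain true with $\cE$ and $\uc$ in place of $\E$ and $c$. If $s$ is finite, it is the smallest $s'$ for which some $u\in\cH_1$ satisfies
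\begin{equation}\label{eq:half}
A\subset\Big\{\|u\|=1,\ \int_0^1u_t\cdot dB_t\ge-s'\Big\}\quad\text{q.s.}
\end{equation}
\end{cor}

\begin{rem}
The following formal computation, which we do not use, shows how \eqref{eq:main} refines \eqref{eq:osuka}. Take $f=-r+g/r$ with $g$ bounded, and let $r\to\infty$. Then $r(s+r)\to\log\E[e^g]$. For a fixed drift of bounded energy, the argument of $\Phi$ on the left of \eqref{eq:main} is $r^{-1}\big(g(T^h(B))-\|h\|^2/2\big)+o(r^{-1})$.
\end{rem}

\subsection{A preliminary result}

\begin{lem}\label{lem:np}
On any filtered probability space, let $M$ be a continuous local martingale with $M_0=0$ and $\qv M_1\le1$, and put $V=\sqrt{1-\qv M_1}$. Let $g$ be a random variable with values in $[-\infty,\infty]$, and write $E[\Phi(g)]=\Phi(s)$. For $t\in\R$ set
\[
J(t)=E\big[e^{tM_1-t^2\qv M_1/2}\,\Phi(g+tV)\big].
\]
\begin{enumerate}[\normalfont(i)]
\item We have $\Phi(s-|t|)\le J(t)\le\Phi(s+|t|)$.
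\item If $g\le(s'+M_1)/V$ a.s.\ for some $s'\in\R$, then $s\le s'$ and
\[
0\le\Phi(s'+t)-J(t)\le e^{t^2/2}\big(\Phi(s')-\Phi(s)\big)^{1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Adjoin an independent standard normal variable $\zeta$, and put $Z=M_1+V\zeta$. For real $\theta$, the local martingale $\exp(i\theta M+\theta^2\qv M/2)$ is bounded. Hence
\[
E[e^{i\theta Z}]=e^{-\theta^2/2}E\big[e^{i\theta M_1+\theta^2\qv M_1/2}\big]=e^{-\theta^2/2},
\]
so $Z$ is standard normal. The event $F=\{\zeta\ge-g\}$ has probability $\Phi(s)$. Integrating first in $\zeta$ gives
\[
J(t)=E\big[e^{tZ-t^2/2};F\big].
\]
Among events of probability $\Phi(s)$, this integral takes its extreme values on $\{Z\ge-s\}$ and $\{Z\le s\}$. These values are $\Phi(s+t)$ and $\Phi(s-t)$, which proves (i).

Under the assumption of (ii), we have $F\subset F':=\{Z\ge-s'\}$. On $\{V=0\}$ this follows from \eqref{eq:conv}. Thus $s\le s'$, and
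\[
\Phi(s'+t)-J(t)=E\big[e^{tZ-t^2/2};F'\setminus F\big].
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Proof of the upper bound}

We prove ``$\le$'' in \eqref{eq:main}. The case $r=0$ is trivial, so let $r>0$, $h\in\cH_r$ and $P\in\cP$. Put $Q=D^{(-h)}P$ and $X=T^h(B)$. By Lemma~\ref{lem:gir}, $X$ is a $Q$-martingale with law in $\cP$. In particular $E_Q[\Phi(f(X))]\le\Phi(s)$. Moreover,
\[
\frac{dP}{dQ}=\exp\Big(\int_0^1h_t\cdot dX_t-\frac12\|h\|^2\Big).
\]
Apply Lemma~\ref{lem:np}(i) under $Q$, with $M=r^{-1}\int_0^\cdot h\cdot dX$, $g=f(X)$ and $t=r$. It gives
\[
E_P\Big[\Phi\Big(f(X)+\sqrt{r^2-\|h\|^2}\Big)\Big]=J(r)\le\Phi(s+r).\tag*{$\square$}
\]

\subsection{Proof of the lower bound}

The next lemma is the key step. It takes the place of the exponential Clark--Ocone formula used in \cite{Osuka}.

\begin{lem}\label{lem:co}
Let $f$ and $s$ be as in Theorem~\ref{thm:main}, with $s$ finite. There is $u\in\cH_1$ such that
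\begin{equation}\label{eq:co}
f(B)\le\frac{s+\int_0^1u_t\cdot dB_t}{\sqrt{1-\|u\|^2}}\qquad\text{q.s.}
\end{equation}
\end{lem}

\begin{proof}
Take $Y$ and $H$ from Proposition~\ref{prop:nutz} with $\xi=\Phi(f)$. Let $\tau$ be the first time at which $Y_t$ or $Y_{t-}$ belongs to $\{0,1\}$, where $Y_{0-}=Y_0$, and let $\tau=\infty$ if there is no such time. Put $v=\Phi^{-1}(Y)$ and
\[
z_t=\frac{H_t}{\varphi(v_{t-})}\,\one_{\{t\le\tau,\ 0<Y_{t-}<1\}},\qquad
S_t=\int_0^tz_b\cdot a_bz_b\,db,\qquad u_t=e^{-S_t/2}z_t .
\]
These processes are predictable and do not depend on a prior.

Now fix $P\in\cP$. If $t<\tau$, then $Y$ stays away from $0$ and $1$ on $[0,t]$, so $S_t<\infty$. The chain rule and monotone convergence give $\|u\|^2=1-e^{-S_1}\le1$. Let $M=\int_0^\cdot u\cdot dB$.

The first two derivatives of $\Phi^{-1}$ at $\Phi(x)$ are $1/\varphi(x)$ and $x/\varphi(x)^2$. Since $Y$ has only negative jumps, It\^o's formula shows that on $[0,\tau)$
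\begin{equation}\label{eq:ito}
dv_t=z_t\cdot dB_t+\tfrac12v_t\,dS_t-dN_t
\end{equation}
for a nondecreasing process $N$. Multiplying by $e^{-S_t/2}$ and using $v_0\le s$, we obtain
\begin{equation}\label{eq:key}
e^{-S_t/2}v_t\le s+M_t\qquad(t<\tau).
\end{equation}

There are three cases. If $\tau=\infty$, then \eqref{eq:key} at $t=1$ is \eqref{eq:co}.

If $\tau\le1$ and $Y_\tau$ or $Y_{\tau-}$ vanishes, then $Y_1=0$, because $Y$ is a nonnegative supermartingale. So $f=-\infty$, and \eqref{eq:co} holds.

In the remaining case, $Y_\tau$ or $Y_{\tau-}$ equals $1$. As $Y_0<1$ and $Y$ cannot jump upwards, we have $\tau>0$ and $Y_{\tau-}=1$. Thus $v_t\to+\infty$ as $t\uparrow\tau$, whereas $M_t\to M_\tau=M_1$. By \eqref{eq:key}, this forces $S_\tau=\infty$ and $s+M_1\ge0$. Hence $\|u\|=1$, and the right-hand side of \eqref{eq:co} is $+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
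If $s$ is infinite, Lemma~\ref{lem:np}(i) shows that any $u\in\cH_1$ will do. Otherwise take $u$ from Lemma~\ref{lem:co}. For $P\in\cP$, let $J_P$ be the $P$-expectation of the integrand in \eqref{eq:weak}. Lemma~\ref{lem:np}(ii) gives
\[
0\le\Phi(s+t)-J_P\le e^{t^2/2}\big(\Phi(s)-E_P[\Phi(f)]\big)^{1/2}.
\]
The infimum of the right-hand side over $P$ is $0$.
\end{proof}

\begin{proof}[Proof of ``$\ge$'' in \eqref{eq:main}]
Fix $P\in\cP$, and take $u$ from (ii). For $k\in\cH_r$ write
\[
\Psi(k)=E_P\Big[D^{(k)}\Phi\Big(f(B)+\sqrt{r^2-\|k\|^2}\Big)\Big].
\]
By (ii), it suffices to bound $\Psi(ru)$ by the left-hand side of \eqref{eq:main}. We approximate $ru$ by drifts whose shifts can be inverted, as in \cite{BD,Osuka}.

Call a drift \emph{simple} if it has the form $\sum_j\xi_j\one_{(t_j,t_{j+1}]}$, for a finite partition and bounded $\mathcal F_{t_j}$-measurable $\xi_j$. Choose simple $w^n$ with $E_P[\|w^n-u\|^2]\to0$. Refine the partition of $w^n$ until each interval carries energy at most $1/n$ on every path. Obtain $u^n$ by setting $w^n$ equal to zero after the first partition point at which its accumulated energy exceeds $1-1/n$. Then $u^n$ is simple, $\|u^n\|\le1$ on all of $\Omega$, and
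\[
\|u^n-w^n\|^2\le\big(\|w^n\|^2-1+1/n\big)^+\to0\quad\text{in probability.}
\]
Hence $\|u^n\|\to\|u\|$ and $D^{(ru^n)}\to D^{(ru)}$ in probability. Since $E_P[(D^{(ru^n)})^2]\le e^{r^2}$, it follows that $\Psi(ru^n)\to\Psi(ru)$.

Fix $n$ and put $k=ru^n$. The equation $h(\omega)=k(T^h(\omega))$ defines a simple drift $h$, one interval at a time. By \eqref{eq:inv}, $\|h\|\le r$ on all of $\Omega$. Put $X=T^{-k}(B)$. Induction over the intervals, again using \eqref{eq:inv}, gives $h(X)=k(B)$ and $T^h(X)=B$. By Lemma~\ref{lem:gir}, the law $P'$ of $X$ under $D^{(k)}P$ belongs to $\cP$. Therefore
\[
\Psi(k)=E_{P'}\Big[\Phi\Big(f\big(T^h(B)\big)+\sqrt{r^2-\|h\|^2}\Big)\Big],
\]
which is at most the left-hand side of \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
Let $f=+\infty$ on $A$ and $f=-\infty$ elsewhere. Then \eqref{eq:main} is \eqref{eq:intro}. Lemma~\ref{lem:np}(i) gives, for $h\in\cH_r$,
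\[
\Phi(s-r)\le\E[D^{(h)}\one_A]\le\Phi(s+r),
\]
and by \eqref{eq:weak} the drifts $\pm ru$ attain these bounds. The statement for $\cE$ follows from $\cE[D^{(h)}\one_A]=1-\E[D^{(h)}\one_{A^c}]$. Lemma~\ref{lem:co} gives \eqref{eq:half} with $s'=s$, and Lemma~\ref{lem:np}(ii) excludes $s'<s$.
\end{proof}

\section{An application to isoperimetry}\label{s:iso}

For $x\in\R^d$ and $\omega\in\Omega$, let
\[
L(x)=\sup_{p\in\R^d}\Big\{p\cdot x-\frac12\max_{a\in\Sigma}p\cdot ap\Big\},\qquad
I(\omega)=\int_0^1L(\dot\omega_t)\,dt,
\]
with $I(\omega)=\infty$ unless $\omega$ is absolutely continuous. The minimax theorem gives
\begin{equation}\label{eq:L}
L(x)=\min\big\{\tfrac12h\cdot ah:\ a\in\Sigma,\ ah=x\big\},
\end{equation}
with $\min\emptyset=\infty$. The function $L$ is convex, lower semicontinuous, even and homogeneous of degree two, and $L(x)\ge|x|^2/(2\sigma_1^2)$. Hence $K=\{I\le1/2\}$ is compact, convex and symmetric, and $rK=\{I\le r^2/2\}$. When $\Theta$ consists of the identity matrix, $K$ is the Cameron--Martin unit ball.

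\begin{thm}\label{thm:iso}
Both inequalities in \eqref{eq:introiso} hold for every Borel set $A$ and every $r\ge0$. For each of them, and each prescribed capacity in $(0,1)$, there is a Borel set of that capacity which gives equality for all $r$.
\end{thm}

\begin{proof}
If $h\in\cH_r$, then $\int_0^\cdot a_th_t\,dt\in rK$ q.s., by \eqref{eq:L}. So $T^h(B)\in A$ implies $B\in A+rK$, and \eqref{eq:intro} gives the inequality for $c$.

For $\uc$, fix $P\in\cP$. Choose a Borel set $A'\subset(A+rK)^c$ with $P(A')=1-P(A+rK)$. Since $K$ is symmetric, $A'+rK\subset A^c$. Therefore
\[
1-\uc(A)\ge c(A'+rK)\ge\Phi\big(\Phi^{-1}(1-P(A+rK))+r\big).
\]
This says that $P(A+rK)\ge\Phi(\Phi^{-1}(\uc(A))+r)$.

For the equality cases, choose $p$ with $\max_{a\in\Sigma}p\cdot ap=1$, and put
\[
A_s=\Big\{p\cdot B_1\ge-s,\ \int_0^1p\cdot a_tp\,dt=1\Big\}.
\]
Lemma~\ref{lem:np}(ii) with $M=p\cdot B$ gives $c(A_s)\le\Phi(s)$, and a prior with constant covariance attains this bound. For $k\in K$ we have $|p\cdot k_1|\le I(k)+1/2\le1$. By \eqref{eq:inv}, it follows that $A_s+rK\subset A_{s+r}$ and $A_{-s}^c+rK\subset A_{-s-r}^c$. So $A_s$ gives equality for $c$, and $A_{-s}^c$ gives equality for $\uc$.
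\end{proof}

\begin{rem}\label{rem:single}
Theorem~\ref{thm:iso} is false for individual priors. Let $d=1$ and $\Sigma=[1,2]$. Under $P$, let $a_t=1$ up to time $1/2$, and afterwards let $a_t$ be $1$ or $2$ according to the sign of $B_{1/2}$. The set $A=\{\int_0^1a_t\,dt=1\}$ satisfies $P(A)=1/2$ and $A+rK=A$ for all $r$.
\end{rem}

\begin{rem}\label{rem:strong}
In \cite{Osuka}, capacities are also defined using only the laws $P_\theta$ of $\int_0^\cdot\theta\,dW$, where $W$ is a Brownian motion and $\theta=\theta(W)$ is progressive and $\Theta$-valued. The inequalities \eqref{eq:introiso} hold for these capacities too. Indeed, apply \eqref{eq:intro} for Wiener measure to the event $\{\int_0^\cdot\theta\,dW\in A\}$. For any $\delta>0$ we get a shift $X=W+\int_0^\cdot h\,dt$, with $\int_0^1|h|^2dt\le r^2$, such that
\[
\int_0^\cdot\theta(X)\,dW+\int_0^\cdot\theta(X)h\,dt\in A
\]
with probability at least $\Phi(\Phi^{-1}(P_\theta(A))+r)-\delta$. The first integral has law $P_{\theta(X)}$. The second lies in $rK$, because $L(\gamma h)\le|h|^2/2$ for $\gamma\in\Theta$. The lower capacity is then handled as above.
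\end{rem}

We record the counterparts of Gaussian concentration and of Bobkov's inequality \cite{Bob}. Put $\mathcal U=\varphi\circ\Phi^{-1}$.

\begin{cor}
\begin{enumerate}[\normalfont(i)]
\item Let $F$ be a real Borel function with $F(\omega+k)\le F(\omega)+\sqrt{2I(k)}$ for all $\omega,k\in\Omega$. If $c(F>m)\le1/2$, then $c(F>m+r)\le\Phi(-r)$ for all $r\ge0$.
\item Let $F=\psi(B_{t_1},\dots,B_{t_n})$, where $\psi\in C^2_b$ takes values in a compact subset of $(0,1)$. Put $\nabla_tF=\sum_{i:\,t_i\ge t}\nabla_i\psi(B_{t_1},\dots,B_{t_n})$. Then
\[
\mathcal U(\E[F])\le\E\Big[\sqrt{\mathcal U(F)^2+\|\nabla F\|^2}\Big],
\qquad\|\nabla F\|^2=\int_0^1\nabla_tF\cdot a_t\nabla_tF\,dt .
\]
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply the inequality for $\uc$ to $\{F\le m\}$. For (ii), use \eqref{eq:main} with $f=\Phi^{-1}(F)$. Since $|T^h(B)-B|_\infty\le\sigma_1r$, the integrand equals
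\[
F+\int_0^1\nabla_tF\cdot a_th_t\,dt+\mathcal U(F)\sqrt{r^2-\|h\|^2}+O(r^2),
\]
uniformly in $h$ and $\omega$. By the Cauchy--Schwarz inequality, this is at most $F+r\sqrt{\mathcal U(F)^2+\|\nabla F\|^2}+O(r^2)$. Apply $\E$, subtract $\E[F]=\Phi(s)$, divide by $r$, and let $r\downarrow0$.
\end{proof}

\section{Applications to large deviations}\label{s:ld}

Let $m=\sigma_1\sqrt{8d}$ and $U=\{|\omega|_\infty\le m\}$. Doob's and Chebyshev's inequalities give $\uc(U)\ge1/2$. By Theorem~\ref{thm:iso},
\begin{equation}\label{eq:tight}
c\big((U+rK)^c\big)\le\Phi(-r),\qquad r\ge0 .
\end{equation}
For lower bounds we use the following lemma.

\begin{lem}\label{lem:shift}
Let $P\in\cP$, let $A$ be Borel, and let $h$ be a drift. Suppose that $P$-a.s.\ $\|h\|\le r$ and $U+\int_0^\cdot a_th_t\,dt\subset A$. Then $P(A)\ge\Phi(-r)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:gir}, $T^{-h}(B)\in U$ with probability at least $1/2$ under $D^{(h)}P$. So Lemma~\ref{lem:np}(i) gives $1/2\le E_P[D^{(h)}\one_A]\le\Phi(\Phi^{-1}(P(A))+r)$.
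\end{proof}

The next statement is a non-asymptotic form of Schilder's theorem under $c$; compare \cite{GJ,Osuka}. We write $I(A)=\inf_AI$.

\begin{prop}
Let $A$ be Borel and $\ve>0$. Put $A^+=A+\sqrt\ve\,U$ and $A^-=\{x:x+\sqrt\ve\,U\subset A\}$. Then
\[
\Phi\big(-\sqrt{2I(A^-)/\ve}\big)\le c(\sqrt\ve B\in A)\le\Phi\big(-\sqrt{2I(A^+)/\ve}\big),
\]
where the second inequality is asserted when $I(A^+)>0$.
\end{prop}

\begin{proof}
By scaling, assume $\ve=1$. If $r^2<2I(A^+)$, then $A$ is disjoint from $U+rK$, and \eqref{eq:tight} applies. If $x\in A^-$ and $I(x)<\infty$, select measurably a minimizing pair in \eqref{eq:L} for each $\dot x_t$. This gives a prior with deterministic covariance, and a deterministic drift of energy $2I(x)$, to which Lemma~\ref{lem:shift} applies.
\end{proof}

We turn to the lower capacity. Define
\[
\Lambda(p)=\frac12\min_{\gamma\in\Theta}|\gamma^*p|^2=\frac12\min_{a\in\Sigma}p\cdot ap,\qquad
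\uI(\omega)=\int_0^1\Lambda^*(\dot\omega_t)\,dt .
\]
Here $\Lambda^*$ is the Legendre transform of $\Lambda$, and $\uI(\omega)=\infty$ unless $\omega$ is absolutely continuous. Exchanging two suprema gives
\[
\Lambda^*(x)=\frac12\sup_{a\in\Sigma}x\cdot a^{-1}x .
\]
In this formula $a^{-1}$ is the pseudo-inverse, and $x\cdot a^{-1}x$ is read as $\infty$ if $x$ is not in the range of $a$. The function $\uI$ has compact level sets.

\begin{thm}\label{thm:ldp}
The following are equivalent.
\begin{enumerate}[\normalfont(a)]
\item There is $J:\Omega\to[0,\infty]$ such that, for all open $O$ and closed $C$,
\begin{align*}
\liminf_{\ve\to0}\ve\log\uc(\sqrt\ve B\in O)&\ge-\inf_OJ,\\
\limsup_{\ve\to0}\ve\log\uc(\sqrt\ve B\in C)&\le-\inf_CJ .
\end{align*}
\item The function $\Lambda$ is convex.
\end{enumerate}
In that case one may take $J=\uI$.
\end{thm}

Condition (b) holds if $\Sigma$ has a least element, and in particular if $d=1$. It fails for $\Theta=\{\operatorname{diag}(1,2),\operatorname{diag}(2,1)\}$. All the priors chosen in the proof have the form $P_\theta$, so the theorem also holds for the lower capacity of \cite{Osuka}.

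\begin{proof}
\emph{(a) implies (b).} Suppose that $\Lambda$ is not convex. Then $\{\Lambda\le1\}$ is not convex, since otherwise its gauge $\sqrt\Lambda$ would be convex. So there are $p$, $q$ and a point $z$ of the segment $[p,q]$ with $\Lambda(p),\Lambda(q)\le1<\Lambda(z)$. The closed sets $C_y=\{\omega:y\cdot\omega_1\ge1\}$ satisfy $C_z\subset C_p\cup C_q$.

For $0<t<1$, a prior with constant covariance gives
\[
\uc(\sqrt\ve\,p\cdot B_1>t)\le\Phi(-t/\sqrt{2\ve}).
\]
The lower bound in (a) therefore forces $\inf_{C_p}J\ge1/4$. The same holds for $q$, and the upper bound in (a) yields
\[
\limsup_{\ve\to0}\ve\log\uc(\sqrt\ve B\in C_z)\le-1/4 .
\]
On the other hand, put $b=\ve^{-1/2}+m|z|$ and $h_t=bz/(z\cdot a_tz)$. Then $z\cdot\int_0^1a_th_t\,dt=b$ and $\|h\|^2\le b^2/(2\Lambda(z))$. Lemma~\ref{lem:shift} gives
\[
\liminf_{\ve\to0}\ve\log\uc(\sqrt\ve B\in C_z)\ge-\frac1{4\Lambda(z)}>-\frac14,
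\]
a contradiction.

\emph{(b) implies (a): open sets.} Let $x\in O$ with $\uI(x)<\infty$. The drift $h_t=a_t^{-1}\dot x_t/\sqrt\ve$ satisfies $\int_0^\cdot a_th_t\,dt=x/\sqrt\ve$ and $\|h\|^2\le2\uI(x)/\ve$. For small $\ve$, Lemma~\ref{lem:shift} gives $\uc(\sqrt\ve B\in O)\ge\Phi(-\sqrt{2\uI(x)/\ve})$.

\emph{(b) implies (a): closed sets.} We may assume $\inf_C\uI>0$. Fix $0<\ell<\inf_C\uI$, and put $R=\sqrt{2\ell}$. Take increasing non-empty finite sets $F_n\subset\R^d$ with dense union, and define
\[
I_n(\omega)=\sum_{j=1}^{2^n}\max_{p\in F_n}\big\{p\cdot\Delta^n_j\omega-2^{-n}\Lambda(p)\big\}.
\]
These functions are continuous and increase with $n$. Their supremum is at least the value of $\uI$ at each dyadic polygonal approximation of $\omega$. By lower semicontinuity, it is at least $\uI(\omega)$. So the open sets $C^c\cup\{I_n>\ell\}$ increase to $\Omega$. As $RK$ is compact, one of them contains $RK+\sqrt\ve\,U$ for all small $\ve$. Fix this $n$, and write $X=\sqrt\ve B$. By \eqref{eq:tight}, every prior satisfies
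\begin{equation}\label{eq:split}
P(X\in C)\le P(I_n(X)>\ell)+\Phi(-R/\sqrt\ve).
\end{equation}

It remains to choose the prior. For $\kappa>0$ put
\[
\psi(t,y)=\kappa\log\sum_{p\in F_n}\exp\frac{p\cdot y-t\Lambda(p)}{\kappa}.
\]
The gradient $\nabla\psi$ is an average of the points $p\in F_n$, and $-\partial_t\psi$ is the same average of the numbers $\Lambda(p)$. Thus $\partial_t\psi+\Lambda(\nabla\psi)\le0$, by convexity. The Hessian of $\psi$ in $y$ is bounded.

On the $j$th dyadic interval, with left endpoint $t_{j-1}$, evaluate $\psi$ at $(t-t_{j-1},X_t-X_{t_{j-1}})$. Build $B=\int_0^\cdot\theta\,dW$ as follows. At the start of the interval, select measurably $\gamma\in\Theta$ minimizing $|\gamma^*\nabla\psi|$. Keep $\theta=\gamma$ until $\frac12|\gamma^*\nabla\psi|^2-\Lambda(\nabla\psi)$ reaches $\kappa$, then select again, and so on. Between two switches, $\nabla\psi$ moves by at least a fixed positive distance. Since a martingale with bounded quadratic variation converges, the switching times cannot accumulate.

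Under the resulting prior $P$, It\^o's formula shows that $e^{\psi/\ve}$ has drift at most $(\kappa/\ve+c_0)e^{\psi/\ve}$, where $c_0$ does not depend on $\ve$. We have $\psi(0,0)=\kappa\log|F_n|$, and $\psi$ dominates the maximum in the definition of $I_n$. Conditioning on one interval at a time, we find
\[
E_P\big[e^{I_n(X)/\ve}\big]\le\exp\big\{\kappa(2^n\log|F_n|+1)/\ve+c_0\big\}.
\]
Use Markov's inequality in \eqref{eq:split}, and let first $\ve\to0$ and then $\kappa\to0$. This gives $\limsup_{\ve\to0}\ve\log\uc(\sqrt\ve B\in C)\le-\ell$, as required.
\end{proof}

\section{A Brunn--Minkowski result}\label{s:ehr}

Our last theorem distinguishes the two capacities. Its proof uses correlated noises and a cancellation of drifts, as in \cite{Bor07,vH}. The classical reduction to smooth data relies on approximating Borel sets from inside by compact sets, which is not available for $\uc$. We avoid it by producing the required drift through a change of measure.

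\begin{thm}\label{thm:ehr}
Let $A_1,A_2$ be Borel sets with $\uc(A_i)>0$, and let $\alpha,\beta>0$. If $|\alpha-\beta|<1<\alpha+\beta$, then
\begin{equation}\label{eq:ehr}
\Phi^{-1}\big(\uc(\alpha A_1+\beta A_2)\big)\ge\alpha\,\Phi^{-1}(\uc(A_1))+\beta\,\Phi^{-1}(\uc(A_2)).
\end{equation}
If $|\alpha-\beta|\le1\le\alpha+\beta$, the same holds with $\alpha A_1+\beta A_2$ replaced by its closure. With $c$ in place of $\uc$, the inequality fails for $\alpha=\beta=1/2$ and two closed half-spaces, unless $\Sigma$ is a single point.
\end{thm}

We do not know whether the closure can be removed in the boundary cases.

\begin{proof}
Assume first that the inequalities on $\alpha,\beta$ are strict. Put $C=\alpha A_1+\beta A_2$ and fix $P\in\cP$.

\emph{Step 1: two correlated martingales.} There is $\lambda\in(-1,1)$ with $\alpha^2+\beta^2+2\lambda\alpha\beta=1$. Put
\[
\alpha'=\alpha+\lambda\beta,\qquad\beta'=\beta+\lambda\alpha,\qquad\kappa=\sqrt{1-\lambda^2},\qquad\mu=\alpha\beta\kappa>0 .
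\]
Extend $P$ to a measure $Q$ carrying an independent Brownian motion $W$, and work in the usual filtration of $(B,W)$. Set
\[
B'=\int_0^\cdot a_t^{1/2}\,dW_t,\qquad X^1=\alpha'B+\beta\kappa B',\qquad X^2=\beta'B-\alpha\kappa B'.
\]
We have $\alpha\alpha'+\beta\beta'=\alpha'^2+\beta^2\kappa^2=\beta'^2+\alpha^2\kappa^2=1$. Hence $\alpha X^1+\beta X^2=B$, and each $X^i$ is a martingale with quadratic variation $\qv B$. In particular, the law of $X^i$ is in $\cP$.

\emph{Step 2: their quantile processes.} For $R,R'>0$, let $f_i=R$ on $A_i$ and $f_i=-R'$ elsewhere. Apply Proposition~\ref{prop:nutz} to $1-\Phi(f_i)$, and evaluate $1-Y$ and $-H$ along $X^i$. This gives processes $Y^i$ and $H^i$ such that $Y^i$ takes values in $[\Phi(-R'),\Phi(R)]$, the process $Y^i-\int_0^\cdot H^i\cdot dX^i$ is nondecreasing, and
\[
Y^i_0\ge\Phi(R)\,\uc(A_i),\qquad Y^i_1=\Phi(f_i(X^i)).
\]
Write $|x|_a^2=x\cdot a_tx$. It\^o's formula for $(Y^i)^2$ and localization show that the conditional expectation of $\int_\tau^1|H^i|_a^2\,dt$ at any stopping time $\tau$ is at most $1$.

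Put $v^i=\Phi^{-1}(Y^i)$ and $z^i=H^i/\varphi(v^i_-)$. Then $v^i$ is bounded, and $\int_0^\cdot z^i\cdot dX^i$ is a BMO martingale. As in \eqref{eq:ito},
\[
dv^i=z^i\cdot dX^i+\tfrac12v^i|z^i|_a^2\,dt+dN^i,
\]
with $N^i$ nondecreasing.

\emph{Step 3: cancelling the drift.} Let
\[
w=\alpha v^1+\beta v^2,\qquad z=\alpha\alpha'z^1+\beta\beta'z^2,\qquad y=z^1-z^2 .
\]
Then $z^1-z=\beta\beta'y$ and $z^2-z=-\alpha\alpha'y$. Taking differences of squares, we obtain
\[
\tfrac12\big(\alpha v^1_-|z^1|_a^2+\beta v^2_-|z^2|_a^2\big)
=\tfrac12w_-\big(|z|_a^2+\mu^2|y|_a^2\big)+\mu\,y\cdot a\eta,
\]
where
\[
\eta=\frac1{2\kappa}\big(\beta'v^1_-(z^1+z)-\alpha'v^2_-(z^2+z)\big)-\frac\mu2\,w_-\,y .
\]
Put $\tilde B=B'+\int_0^\cdot a_t\eta_t\,dt$ and $M=\int_0^\cdot z\cdot dB+\mu\int_0^\cdot y\cdot d\tilde B$. Then
\begin{equation}\label{eq:w}
dw=dM+\tfrac12w\,d\qv M+dN,\qquad N=\alpha N^1+\beta N^2 .
\end{equation}

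Since $|\eta|_a$ is bounded by a constant times $|z^1|_a+|z^2|_a$, the martingale $-\int_0^\cdot\eta\cdot dB'$ is in BMO. By Kazamaki's theorem \cite[Theorem~2.3]{Kaz}, its stochastic exponential $\mathcal D$ is a uniformly integrable martingale. Under $\tilde Q=\mathcal D_1Q$, the processes $B$, $\tilde B$ and $M$ are local martingales. Since $\Phi''(x)=-x\varphi(x)$, equation \eqref{eq:w} shows that the bounded process $\Phi(w)$ is a $\tilde Q$-submartingale.

The law of $B$ under $\tilde Q$ is still $P$. Indeed, $W$ remains a $Q$-Brownian motion when the whole path of $B$ is added to the filtration at time $0$. So $\mathcal D$ is a nonnegative local martingale in the enlarged filtration, and $E_Q[\mathcal D_1\mid B]\le1$. Equality holds because $E_Q[\mathcal D_1]=1$.

\emph{Step 4: conclusion.} If $X^1\in A_1$ and $X^2\in A_2$, then $B\in C$. Otherwise $w_1\le(\alpha\vee\beta)R-(\alpha\wedge\beta)R'$. The submartingale property therefore gives
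\begin{multline*}
P(C)+\Phi\big((\alpha\vee\beta)R-(\alpha\wedge\beta)R'\big)\ge E_{\tilde Q}[\Phi(w_1)]\\
\ge\Phi\Big(\alpha\,\Phi^{-1}\big(\Phi(R)\uc(A_1)\big)+\beta\,\Phi^{-1}\big(\Phi(R)\uc(A_2)\big)\Big).
\end{multline*}
Let $R'\to\infty$, then $R\to\infty$, and take the infimum over $P$. This proves \eqref{eq:ehr}.

In a boundary case, choose $t_n\to1$ such that $(t_n\alpha,t_n\beta)$ satisfies the strict inequalities. A path lying in infinitely many of the sets $t_nC$ lies in $\overline C$. Hence $P(\overline C)\ge\limsup_nP(t_nC)$ for every prior, and we pass to the limit in \eqref{eq:ehr}.

Finally, suppose that $\Sigma$ is not a single point. By convexity, there is $p\in\R^d$ for which $p\cdot ap$ takes two values $\sigma^2<\bar\sigma^2$ on $\Sigma$, with $0<\sigma<\bar\sigma$. Let $E_t=\{p\cdot B_1\ge t\}$. Then $\frac12E_{1-R}+\frac12E_{1+R}=E_1$, and $c(E_1)<1$ by Cantelli's inequality. But priors with constant covariance give
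\[
\Phi^{-1}(c(E_{1-R}))+\Phi^{-1}(c(E_{1+R}))\ge\frac{R-1}{\sigma}-\frac{R+1}{\bar\sigma},
\]
which tends to infinity with $R$.
\end{proof}

\end{document}
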